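\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Superfluid Dips at Layer Completion in the Bose--Hubbard Model
at Large Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Steps in the superfluid density of $^4$He films on graphite have been
attributed, on numerical evidence, to nearby Mott lobes of the
Bose--Hubbard model. We prove that at large filling the effect needs no
nearby lobe. In the quantum rotor limit, at every coupling and positive
temperature, a film that is superfluid at a non-integer filling is strictly
less stiff at layer completion. The difference is bounded below
independently of the size of the film. In the Bose--Hubbard model with $k$
layers this gives dips of depth proportional to $k$, on lattices of side up
to order $k^{1/6}$.
\end{abstract}
\maketitle

The superfluid response of $^4$He adsorbed on graphite does not grow
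steadily with coverage. Crowell and Reppy found that it stalls as successive
layers near completion~\cite{CR}. Zimanyi, Crowell, Scalettar and Batrouni
traced these plateaus to the repulsion between the atoms~\cite{ZCSB}. They
reproduced them by quantum Monte Carlo simulations on an $8\times8$ lattice,
and explained them by the passage of the film close to a sequence of Mott
insulating lobes.

The model in question is the Bose--Hubbard (BH) Hamiltonian~\cite{FWGF}
\begin{equation}
H=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)
-\mu\sum_x n_x+V\sum_x n_x^2 ,
\label{BH}
\end{equation}
in which each additional boson per site stands for one more layer. Its
superfluid density $\rho_s$ has since been computed by larger
simulations~\cite{CSPS} and by refinements of mean-field
theory~\cite{Caleffi}. For its large-filling limit, the Josephson array,
mean-field theory predicts that non-integer filling favors phase
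coherence~\cite{JJA}. Rigorous results include the existence of the Mott
phases~\cite{FFU}, upper bounds on the stiffness~\cite{PTR}, order at
particle--hole symmetric points~\cite{RP}, and correlation inequalities at
integer filling~\cite{Miyao}. We know of none that compares the stiffness at
two fillings inside the superfluid phase.

Here we make that comparison. We prove that at large filling $\rho_s$ has a
strict minimum at each completed layer, with a depth that survives as the
film becomes large. This holds at all couplings, however far from the lobes,
and at all positive temperatures at which the film is superfluid.

The mechanism is simple to describe. Superpose the world lines of two films,
one at the filling of interest and one with a complete layer, and erase the
directions of all hops. The excess stiffness of the first film turns out to
measure how well the total winding can be guessed from what remains. If both
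layers are complete, particle--hole symmetry makes guessing impossible.
Otherwise a particle moving right and a hole moving left leave slightly
different records, and almost every hop reveals a little about its direction.

We work in the grand canonical ensemble at inverse temperature
$\beta<\infty$, on an $L\times L$ torus with $L\ge3$. The superfluid density
is~\cite{PC}
\begin{equation}
\rho_s=\langle W^2\rangle/2\beta t ,
\label{rhos}
\end{equation}
where $W$ is the winding number of the world lines in the horizontal
direction. To follow the growth of layer $k+1$ we write
\begin{equation}
t=K/k,\qquad \mu=2V(k+q),\qquad 0\le q\le1 ,
\end{equation}
with $K,V>0$ fixed. As $k\to\infty$, Eq.~(\ref{BH}) becomes, up to a
constant, the quantum rotor Hamiltonian
\begin{equation}
H_R=-K\sum_{\langle xy\rangle}(E_x^\dagger E_y+E_y^\dagger E_x)
+V\sum_x(m_x-q)^2 .
\label{rotor}
\end{equation}
Here $m_x=n_x-k$ takes all integer values and $E_x$ lowers it by one. Let
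$Z(q)$ be the partition function of $H_R$ and $w(q)$ its value of
$\langle W^2\rangle$. Both have period one in $q$. We prove two statements.

(I) {\it For all $q$ and $L$ one has $w(q)\ge w(0)$. For every $\eta>0$
there is $c>0$, depending only on $\beta K$, $\beta V$ and $\eta$, such that
for every $L$}
\begin{equation}
w(q)\ge w(0)+c\qquad\text{whenever}\quad
\eta\le q\le1-\eta,\quad w(q)\ge\eta .
\label{main1}
\end{equation}

(II) {\it For every $\eta>0$ there are $c,C>0$, depending only on
$\beta K$, $\beta V$ and $\eta$, such that for every $L$ and every
$k\ge CL^6$ the BH model satisfies}
\begin{equation}
\rho_s(q)\ge\max\{\rho_s(0),\rho_s(1)\}+ck\qquad\text{whenever}\quad
\eta\le q\le1-\eta,\quad \rho_s(q)\ge\eta k .
\label{main2}
\end{equation}
{\it The mean densities at $q=0$ and $q=1$ are $k$ and $k+1$, up to
$O(L^4/k)$. The stated range of $q$ covers all densities from $k+3\eta$ to
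$k+1-3\eta$.}

The last condition in Eqs.~(\ref{main1}) and (\ref{main2}) only says that the
film is superfluid at the intermediate filling. Some such condition is
needed, since a large normal film has no stiffness to lose. On any given
lattice it holds automatically for small $\eta$, because $w(0)>0$.

We begin with the world-line expansion of $Z(q)$. Orient every bond to the
right or upward. A configuration has $\ell_b$ labeled hops on each bond $b$.
Hop $i$ has a time $\tau_i\in[0,\beta)$ and a sign $\sigma_i=\pm1$, which
gives its direction relative to the bond. The signs must be {\it balanced},
meaning that the net inflow at each site vanishes. Together with the integers
$m_z(0)$, the hops determine periodic paths $m_z(\tau)$. The weight is
\begin{equation}
\prod_b\frac{K^{\ell_b}}{\ell_b!}\,\prod_i d\tau_i\,
\exp\Big[-V\sum_z\int_0^\beta(m_z-q)^2d\tau\Big].
\label{weight}
\end{equation}
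Let $j_b$ be the sum of the signs on $b$, and let $e_b$ be 1 on horizontal
bonds and 0 on vertical ones. Then $LW=\sum_be_bj_b$.

Now take two independent copies, $m$ at offset $q$ and $m'$ at offset $0$,
and pool their hops. From here on $\ell_b$ counts the pooled hops. Put
$\sigma_i'=\sigma_i$ for a hop of the first copy and $\sigma_i'=-\sigma_i$
for a hop of the second. The paths $S=m+m'$ and $S'=m-m'$ jump according to
$\sigma$ and $\sigma'$, and
\begin{equation}
(m_z-q)^2+m_z'^2=\tfrac12(S_z-q)^2+\tfrac12(S_z'-q)^2 .
\label{par}
\end{equation}
Both copies are balanced exactly when $\sigma$ and $\sigma'$ are. The only
other constraint is that $S_z(0)$ and $S'_z(0)$ have a common parity $p_z$.
Let $\xi=(\ell,\tau,p)$ denote the undirected record. The joint probability
of $(\xi,\sigma,\sigma')$ is then
$\phi_\sigma(\xi)\phi_{\sigma'}(\xi)\,d\xi$, where
\begin{equation}
\phi_\sigma=\prod_z\phi_z,\qquad
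\phi_z=\sum_{S_z(0)\equiv p_z\ ({\rm mod}\ 2)}
\exp\Big[-\frac V2\int_0^\beta(S_z-q)^2d\tau\Big],
\label{phi}
\end{equation}
and $d\xi$ is the first two factors of Eq.~(\ref{weight}) divided by
$Z(q)Z(0)$.

For a function $f$ of the signs, write $f'=f(\sigma')$ and
$[f]=\sum_\sigma f(\sigma)\phi_\sigma$, summed over balanced $\sigma$. In the
real Hilbert space $L^2(d\xi)$ we have $\langle fg'\rangle=([f],[g])$. The
winding numbers $W_1,W_2$ of the two copies are independent, and have mean
zero by reflection symmetry. Since $W=W_1+W_2$ and $W'=W_1-W_2$,
\begin{equation}
w(q)-w(0)=\langle WW'\rangle=\big\|[W]\big\|^2\ge0 .
\label{square}
\end{equation}
This proves the first sentence of (I). The doubling goes back to
Ginibre~\cite{Ginibre}, and Eq.~(\ref{square}) is the rotor analog of an
inequality of Regev and Stephens-Davidowitz for shifted lattice
Gaussians~\cite{RS}. Related inequalities have been applied to height
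functions~\cite{heights}. The new step is a lower bound on $\|[W]\|$ that
does not depend on $L$.

We first show that the current on a bond can be recovered from the way
$\phi_\sigma$ depends on the nearby record. Fix the numbers $\ell$ and a bond
$b$ from $x$ to $y$. Call a hop {\it local} if it touches $x$ or $y$. If no
local hop lies on $b$, or if all of them do, then $j_b=0$, and we call $b$
idle. Otherwise single out the hop on $b$ with the first label, and call it
hop 1. A {\it pattern} is a choice of signs for the local hops that is
balanced at $x$ and $y$.

Let $\iota_{zi}$ be $1$ if the bond of hop $i$ points into $z$, $-1$ if it
points out of $z$, and $0$ otherwise. Let $u_i$ be the fractional part of
$(\tau_i-\tau_1)/\beta$. By balance, the time average of $S_z$ exceeds its
value just before $\tau_1$ by $g_z=-\sum_i\iota_{zi}\sigma_iu_i$. Define
\begin{equation}
D_\sigma=\sigma_1(g_y-g_x),\qquad M_\sigma=\tfrac12(g_x+g_y).
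\end{equation}
Under $\sigma\to-\sigma$, $D_\sigma$ is even and $M_\sigma$ is odd. Both are
linear forms in the local $u_i$ with $i\ne1$. The coefficient of $u_i$ in
$D_\sigma$ is a fixed nonzero multiple of $\sigma_1\sigma_i$, so this form
determines the pattern up to an overall sign. The form $M_\sigma$ is nonzero,
because some local hop does not lie on $b$.

Let ${\cal N}$ be the set of local times at which two times coincide modulo
$\beta$, or some $M_\sigma$ is an integer, or $D_\sigma=D_{\tilde\sigma}$ for
some $\tilde\sigma\ne\pm\sigma$. This set is closed, has measure zero, and
does not depend on $q$. We claim that {\it outside ${\cal N}$, and for
non-integer $q$, the products $\phi_x\phi_y$ belonging to different patterns
are linearly independent as functions of $p_x$, $p_y$ and a small shift $s$
of $\tau_1$.}

To see this, let $a$ and $a+\sigma_1r$ be the values of $S_x$ and $S_y$ just
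before hop 1. That hop raises the potential energy in Eq.~(\ref{phi}) by
$V(1+r)$. Separating the time averages of $S_x$ and $S_y$ from their
fluctuations gives
\begin{equation}
\phi_x\phi_y=C_\sigma\sum_{a,r}\exp\Big[Vs(1+r)
-\frac{\beta V}{4}(r+D_\sigma)^2
-\beta V\Big(a+\frac{\sigma_1r}{2}+M_\sigma-q\Big)^2\Big].
\label{local}
\end{equation}
Here $C_\sigma>0$, $D_\sigma$ and $M_\sigma$ are evaluated at $s=0$. The four
values of $(p_x,p_y)$ select the four parity classes of $(a,r)$, in a way
that does not depend on $\sigma$.

Suppose a linear combination of the functions (\ref{local}) vanishes for all
parities and all $s$ in an interval. It is a Laurent series in $e^{Vs}$ with
Gaussian decay of its coefficients, so it vanishes for each $r$ separately.
Take $r\in4\mathbb Z$, so that $\sigma_1r/2$ is even and can be absorbed in
$a$. Absorbing positive factors in the coefficients $\lambda_\sigma$ of the
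combination, we obtain
\begin{equation}
\sum_\sigma\lambda_\sigma e^{-\beta VrD_\sigma/2}\,\theta_p(M_\sigma-q)=0,
\qquad
\theta_p(v)=\sum_{a\equiv p\ ({\rm mod}\ 2)}e^{-\beta V(a+v)^2},
\end{equation}
for $p=0,1$ and all such $r$. Distinct exponentials in $r$ are independent,
and $\theta_p$ is even. Hence every pattern satisfies
\begin{equation}
\lambda_\sigma\theta_p(M_\sigma-q)+\lambda_{-\sigma}\theta_p(M_\sigma+q)=0,
\qquad p=0,1 .
\label{two}
\end{equation}
By Jacobi's product formula $\theta_0$ decreases strictly on $[0,1]$, and
$\theta_1(v)=\theta_0(1-v)$. Thus $\theta_1/\theta_0$ is even, has period
two, and increases strictly on $[0,1]$. The determinant of Eq.~(\ref{two})
therefore vanishes only if $M_\sigma-q\equiv\pm(M_\sigma+q)$ modulo 2, that
is, only if $q$ or $M_\sigma$ is an integer. So all $\lambda_\sigma$ vanish,
which proves the claim. This is the only place where non-integer filling is
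used.

The independence can be arbitrarily weak near ${\cal N}$, or when there are
many hops, so we must set some bonds aside. Choose an integer $N_0$ and
divide $[0,\beta)$ into equal cells. Let $Y_b$ be the set of bonds that touch
$x$, $y$ or one of their neighbors. It has at most 32 elements. Call $b$
{\it crowded} if $Y_b$ carries more than $N_0$ hops. Call it
{\it degenerate} if it is neither crowded nor idle, and the closed product of
the cells containing its local times meets ${\cal N}$. Crowded and degenerate
bonds are {\it bad}, and the others are good. This classification depends
only on the {\it sector} of $\xi$, by which we mean the numbers $\ell$ and
the cell of each hop.

For any $\delta>0$ we can choose $N_0$ and the cell width, independently of
$L$ and $q$, so that every set $B$ of bonds satisfies
\begin{equation}
{\rm Prob}(\text{all bonds of $B$ are bad})\le\delta^{|B|}.
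\label{peierls}
\end{equation}
For the proof, note that the hopping term on one bond has norm $2K$.
Multiplying $K$ by $e$ on a set $Y$ of bonds therefore multiplies each
partition function by at most $e^{2(e-1)\beta K|Y|}$. Hence
\begin{equation}
\Big\langle\exp\sum_{b\in Y}\ell_b\Big\rangle\le e^{7\beta K|Y|}.
\label{count}
\end{equation}
Consider $n$ bonds whose sets $Y_b$ are disjoint, and let $0<\epsilon<1/2$.
By Eq.~(\ref{count}), they are all crowded with probability at most
$e^{(224\beta K-N_0)n}$. This is at most $\epsilon^n$ once $N_0$ is large.

Next, take one of these bonds that is not crowded, and condition on all
variables except its local times. Those times enter at most eight factors
$\phi_z$ of $\phi_\sigma$, and as many of $\phi_{\sigma'}$. Each such factor
involves at most $N_0$ hops, so it lies between two positive constants that
depend only on $N_0$ and $\beta V$. The conditional density of the local
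times is therefore bounded. Since ${\cal N}$ is closed and has measure zero,
narrow enough cells make the conditional probability of degeneracy at most
$\epsilon$. The status of the other $n-1$ bonds does not depend on these
times. Conditioning repeatedly, and summing over which bonds are crowded, we
find that all $n$ are bad with probability at most $(2\epsilon)^n$. Finally,
any $B$ contains at least $|B|/\kappa$ bonds with disjoint $Y_b$, where
$\kappa$ is an absolute constant. Taking $(2\epsilon)^{1/\kappa}\le\delta$
gives Eq.~(\ref{peierls}).

On a good bond the linear independence supplies an operator that reads the
current. Fix a sector and $q\in[\eta,1-\eta]$. If $b$ is idle, put $F_b=0$.
Otherwise consider the functions of $p_x$, $p_y$ and $\tau_1$, with $\tau_1$
confined to its cell and the other local times held fixed. On this space let
$F_b$ multiply the function $\phi_x\phi_y$ of each pattern by $j_b$, and let
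it vanish on the orthogonal complement of these functions. No other factor of
$\phi_\sigma$ involves these three variables, so
\begin{equation}
F_b\phi_\sigma=j_b(\sigma)\phi_\sigma,\qquad \|F_b\|\le\Gamma .
\label{F}
\end{equation}
The constant $\Gamma$ does not depend on $L$, $q$ or the sector. Indeed, a
good bond has only finitely many possible local hop numbers and cell
assignments. For each of them the Gram matrix of the patterns is nonsingular
and continuous on a compact set of times and offsets. The operator $F_b$
preserves the sector. If $b$ and $b'$ share no site, neither operator acts on
a variable that enters the other. Then $F_b$ commutes with both $F_{b'}$ and
$F_{b'}^\dagger$.

Current conservation now lets us measure $W$ on good bonds alone. Let
${\cal G}$ be the event that the bad bonds contain no loop winding around the
torus. On ${\cal G}$, lift each connected cluster of bad bonds to the plane,
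and let $\chi(z)$ be the horizontal displacement of $z$ from a chosen site of
its cluster. Put $\chi=0$ at all other sites. For $b$ from $x$ to $y$ define
$\alpha_b=e_b-\chi(y)+\chi(x)$. Outside ${\cal G}$ put $\alpha=0$ and
$\chi=0$. Then $\alpha$ depends only on the sector and vanishes on bad bonds.
By balance,
\begin{equation}
\sum_b\alpha_bj_b=LW\,1_{\cal G}.
\label{gauge}
\end{equation}

If $|\chi(z)|\ge n$, a self-avoiding path of $n$ bad bonds starts at $z$. By
Eq.~(\ref{peierls}) this has probability at most $(4\delta)^n$. For
$\delta\le1/16$ it follows that $\langle\chi(z)^2\rangle\le1$, and so
\begin{equation}
\Big\langle\sum_b\alpha_b^2\Big\rangle\le18L^2 .
\label{alpha}
\end{equation}
Similarly, ${\cal G}$ fails with probability at most $L^2(4\delta)^L$. The
total number $N$ of hops satisfies $|W_2|\le N/L$, and Eq.~(\ref{count})
gives $\langle N^4\rangle\le CL^8$, with $C$ depending only on $\beta K$. By
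the Schwarz inequality,
\begin{equation}
\langle W_2^2\,1_{\cal G}\rangle\ge w(0)-C^{1/2}L^3(4\delta)^{L/2}
\ge w(0)-\eta/4 .
\label{wrap}
\end{equation}
The last step holds for all $L\ge3$ if $\delta$ is small enough. We fix such
a $\delta$. This fixes $N_0$ and the cells, and then $\Gamma$.

We can now bound $\|[W]\|$ by a commutator argument in the spirit of
Bogoliubov's inequality~\cite{MW}. Put $h=[1]$ and
$F=\sum_b\alpha_bF_b$, summed over good bonds. All operator identities below
are applied in each sector and then summed. Equations~(\ref{F}) and
(\ref{gauge}), with the symmetry between $\sigma$ and $\sigma'$, give
\begin{equation}
\big([W],(F^\dagger-F)h\big)=L\big\langle(W^2-WW')1_{\cal G}\big\rangle
=2L\langle W_2^2\,1_{\cal G}\rangle .
\label{pair}
\end{equation}
Each bond touches six others, so the bonds can be divided into seven classes
in which no two share a site. Let $A=\sum\alpha_bF_b$ and
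$X=\sum\alpha_bj_b$, with both sums restricted to one class. Then $Ah=[X]$
and $A^2h=[X^2]$, so
\begin{align}
\|(A^\dagger-A)h\|^2
&=\big(h,(AA^\dagger-A^\dagger A)h\big)+2\|Ah\|^2-2(h,A^2h)\nonumber\\
&=\sum_b\big(h,\alpha_b^2(F_bF_b^\dagger-F_b^\dagger F_b)h\big)
-\big\langle(X-X')^2\big\rangle
\le\Gamma^2\Big\langle\sum_b\alpha_b^2\Big\rangle .
\label{comm}
\end{align}
The long-range current correlations of the superfluid enter only through the
negative term, so we need no estimate of them. Adding the seven classes and
using Eq.~(\ref{alpha}) gives $\|(F^\dagger-F)h\|^2\le126\,\Gamma^2L^2$.
The Schwarz inequality applied to Eq.~(\ref{pair}), together with
Eq.~(\ref{square}), yields the central estimate
\begin{equation}
w(q)-w(0)\ge\frac{\langle W_2^2\,1_{\cal G}\rangle^2}{32\,\Gamma^2}.
\label{central}
\end{equation}
If $w(0)\ge\eta/2$, the right side is at least $\eta^2/512\Gamma^2$ by
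Eq.~(\ref{wrap}). If $w(0)<\eta/2$, the hypothesis $w(q)\ge\eta$ already
gives a difference of $\eta/2$. This proves (I).

It remains to return from rotors to bosons. The BH model has the same
single-copy expansion (\ref{weight}), with an extra factor $R$. This factor
is zero if an occupation is ever negative. Otherwise it is the product over
hops of $\sqrt{n_xn_y}/k$, where $n_x$ is the occupation of the departure
site before the hop and $n_y$ that of the arrival site after it. For a
configuration with $N$ hops put
$Q=N+\beta^{-1}\sum_z\int_0^\beta|m_z|\,d\tau$. Then $|m_z(\tau)|\le Q$
everywhere. If $Q^2\le k/2$, it follows that $|\ln R|\le2Q^2/k$. Hence
\begin{equation}
|R-1|\le(1+R)\,2Q^2/k ,
\label{R}
\end{equation}
which also holds trivially if $Q^2>k/2$.

In both models $\langle e^Q\rangle\le e^{CL^2}$, where $C$ depends only on
$\beta K$ and $\beta V$. The numerator of this average is a partition
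function with the hopping multiplied by $e$ and an added potential
$-\beta^{-1}\sum_z|m_z|$. In either model that hopping term is bounded below
by $-4eK\sum_z(1+|m_z|)$. The trace is therefore at most a product of
convergent one-site sums. The denominator is at least $e^{-\beta VL^2}$, from
the configuration $m=0$. It follows that $\langle Q^r\rangle=O(L^{2r})$ for
each $r$.

Now integrate Eq.~(\ref{R}) against $1$, against $W^2\le Q^2/L^2$, and
against the modulus of the space--time average of $m$, which is at most
$Q/L^2$. For $k/L^4$ large, the ratio of the two partition functions is
$1+O(L^4/k)$, and
\begin{equation}
\frac{\rho_s(q)}{k}=\frac{w(q)}{2\beta K}+O\Big(\frac{L^6}{k}\Big),\qquad
\langle n_x\rangle=k+\nu(q)+O\Big(\frac{L^4}{k}\Big),
\label{transfer}
\end{equation}
uniformly for $0\le q\le1$. Here $\nu(q)$ is $\langle m_x\rangle$ in the
rotor model. Equation~(\ref{main2}) follows from (I), applied with
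$\min(\eta,\beta K\eta)$ in place of $\eta$, and from $w(1)=w(0)$.

For the densities, the symmetries $m\to-m$ and $m\to1-m$ give $\nu(0)=0$ and
$\nu(1-q)=1-\nu(q)$. In the phase representation of Eq.~(\ref{rotor}), $q$
only multiplies positive path weights by phase factors, so $Z(q)\le Z(0)$.
The function $f(q)=q^2+(\beta VL^2)^{-1}\ln[Z(q)/Z(0)]$ is even and convex,
with $f'=2\nu$ and $0\le f(q)\le q^2$. Thus $2\nu(q)\le f(2q)/q\le4q$ for
$q>0$. In particular $\nu(\eta)\le2\eta$ and $\nu(1-\eta)\ge1-2\eta$. With
Eq.~(\ref{transfer}), this completes the proof of (II).

The weak inequality (\ref{square}) has a further consequence. Since
Eq.~(\ref{par}) holds site by site, the offset may vary arbitrarily from one
site to the next. In the rotor limit, therefore, no static substrate
potential, ordered or random, can push the stiffness below that of a clean
film with complete layers.

A different account of the plateaus invokes the condensation of each new
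layer into isolated droplets~\cite{droplets}. That mechanism acts after a
layer is complete, whereas the observed plateaus begin before completion, a
distinction stressed in Ref.~\cite{ZCSB}. Equation~(\ref{main2}) shows that
repulsion alone acts on the observed side. Since $\eta$ can be small, $\rho_s$
must fall on the final approach to a complete layer and rise just after it.
The simulations of Ref.~\cite{ZCSB} showed one such dip, which was found to
depend on the choice of parameters. At large filling it occurs for every
choice at which the film is superfluid.

To summarize, we have proved that layer completion strictly lowers the
superfluid density of the BH model at large filling, by an amount
proportional to the number of layers. The result has definite limits. The
constant $c$ comes from a compactness argument, and we do not control it as
the temperature goes to zero or as $K/V\to\infty$. Statement (I) is uniform
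in the size of the film, but (II) requires $k\ge CL^6$, so it covers neither
an infinite film at fixed $k$ nor the few layers of the experiment. Finally,
we have not proved that a superfluid phase survives as $L\to\infty$. We have
shown that wherever it does in the rotor model, the dips survive with it.

\end{document}
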